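\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\vp}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\title[Separable SPR subspaces of $C(K)$]{The separable subspaces of $C(K)$ that do stable phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subspace $E$ of a real or complex Banach lattice does \emph{stable phase retrieval (SPR)} if each $f\in E$ can be recovered from $|f|$, up to a unimodular scalar, in a Lipschitz way. Freeman, Oikhberg, Pineau and Taylor proved that $C(K)$ has an infinite dimensional SPR subspace exactly when $K''\neq\emptyset$, and asked which spaces occur.

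We answer this for all separable spaces and all compact Hausdorff $K$. If $h(E)$ is the least ordinal $\alpha$ such that $E$ embeds into $C[1,\omega^\alpha]$, then $C(K)$ has an SPR subspace isomorphic to $E$ if and only if $K^{(h(E)\cdot2)}\neq\emptyset$. In particular, $K^{(\omega)}$ may be infinite although $C(K)$ has no SPR copy of $C[1,\omega^\omega]$. We also find the exact condition for an isometric SPR copy of $C(L)$, for every countable compact $L$, and prove that SPR subspaces over ordinal intervals are always separable. Finally, we construct a Banach lattice with an infinite dimensional dispersed subspace but no infinite dimensional SPR subspace, and a reflexive space of continuous functions which has no almost disjoint triples, yet has almost disjoint pairs in every infinite dimensional subspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a phase retrieval problem one knows that a function $f$ lies in a given linear space, one measures $|f|$, and one wants to recover $f$. The best possible outcome is recovery up to a unimodular factor, with an error proportional to the error of measurement. Following \cite{FOPT}, a subspace $E$ of a Banach lattice does \emph{$C$-stable phase retrieval} ($C$-SPR) if
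\begin{equation}\label{spr}
 \inf_{|\lambda|=1}\|f-\lambda g\|\leq C\big\||f|-|g|\big\|\qquad\text{for all } f,g\in E,
\end{equation}
and it does \emph{SPR} if this holds for some $C\geq1$. Infinite dimensional examples in $L_2$ were found in \cite{CDFF,CPT,FOPT}. A basic problem, raised in \cite[Question 7.1]{FOPT}, is to list the Banach spaces which occur as SPR subspaces of a given lattice. We solve it for the separable subspaces of $C(K)$, where $K$ is an arbitrary compact Hausdorff space.

\subsection{Motivation and earlier work}
Write $K^{(\alpha)}$ for the Cantor--Bendixson derivative of $K$ of order $\alpha$. Freeman, Oikhberg, Pineau and Taylor \cite[Theorem 6.1]{FOPT} proved that real $C(K)$ has an infinite dimensional SPR subspace if and only if $K'$ is infinite, that is, $K''\neq\emptyset$. Their proof gives an SPR copy of $c_0$, and of every separable space when $K$ is not scattered. In \cite[Question 6.4]{FOPT} they asked what happens between these extremes. In particular, they asked whether $C(K)$ has an SPR copy of $C[1,\omega^\alpha]$ whenever $K^{(\alpha)}$ is infinite.

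Two later papers treat this question. Garc\'ia-S\'anchez and de Hevia \cite{GH} considered isometric copies with $\alpha$ finite. They showed that $K^{(\alpha)}\neq\emptyset$ suffices for $3\leq\alpha<\omega$, while for $\alpha=2$ the right condition is $|K''|\geq2$. Garc\'ia-S\'anchez, de Hevia and Taylor \cite{GHT} extended \cite[Theorem 6.1]{FOPT} to complex scalars. They also proved that, for countable $\alpha$, real $C(K)$ has an isometric $3$-SPR copy of $C[1,\omega^\alpha]$ if $K^{(\alpha\oplus\alpha)}\neq\emptyset$, where $\oplus$ is the natural sum, and they gave a complex version of this result.

The introduction of \cite{GHT} further states that the Bessaga--Pe\l czy\'nski classification then yields a positive answer to the isomorphic question for countable $\alpha$. If $\omega^\beta\leq\alpha<\omega^{\beta+1}$, this deduction needs $K^{(\omega^\beta\cdot2)}\neq\emptyset$, which the hypothesis guarantees only when $\alpha$ is finite or $\alpha\geq\omega^\beta\cdot2$. We will see that the answer is negative for all other countable $\alpha$.

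A related circle of questions concerns \emph{dispersed} subspaces. These are the closed subspaces containing no normalized sequence $(x_n)$ with $\|x_n-d_n\|\to0$ for a disjoint sequence $(d_n)$. In a real order continuous lattice, every infinite dimensional dispersed subspace has an infinite dimensional SPR subspace \cite[Theorem 5.1]{FOPT}. Bilokopytov \cite[Theorem 5.3]{Bi} showed that $C(K)$ has an infinite dimensional dispersed subspace if and only if it has an infinite dimensional SPR subspace. Whether these statements extend to all Banach lattices is asked in \cite[Question 5.2]{FOPT}; see also \cite[Question 3.5(i)]{Bi}.

\subsection{Outline of the results}
Unless stated otherwise, our results hold for both real and complex scalars. For a separable infinite dimensional Banach space $E$, let
\[
 h(E)=\min\{\alpha<\omega_1: E\text{ is isomorphic to a subspace of }C[1,\omega^\alpha]\},
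\]
with $h(E)=\infty$ if there is no such $\alpha$. We let $K^{(\infty)}$ be the perfect kernel of $K$, and put $\infty\cdot2=\infty$. In Section \ref{prelim} we collect standard facts, among them that $E$ embeds into $C(K)$ if and only if $K^{(h(E))}\neq\emptyset$. Our main result, Theorem \ref{main}, says that stable phase retrieval exactly doubles this ordinal:
\[
 E\text{ is isomorphic to an SPR subspace of }C(K)\iff K^{(h(E)\cdot2)}\neq\emptyset.
\]
The case $h(E)=1$ gives \cite[Theorem 6.1]{FOPT}. Sufficiency is a short form of the construction in \cite{GHT}, and for real scalars it can be deduced from that paper. The new point is necessity.

Section \ref{isom} solves the isometric problem for $C(L)$, where $L$ is any infinite countable compact space, with an absolute SPR constant (Theorem \ref{isometric}). The extra point needed in \cite{GH} at $\alpha=2$ turns out to be needed precisely at the ordinals $\omega^\beta\cdot2$. In Section \ref{ord} we prove that every SPR subspace of $C[0,\xi]$ is separable, however large the ordinal $\xi$ is. For these lattices our classification therefore needs no separability hypothesis.

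Section \ref{disp} answers both parts of \cite[Question 5.2]{FOPT}, as well as \cite[Question 3.5(i)]{Bi}, in the negative. Section \ref{open} records what remains open.

\section{Preliminaries}\label{prelim}

Compact and locally compact spaces are Hausdorff, and $\Delta$ is the Cantor set. An \emph{embedding} is a linear isomorphism onto a subspace, and an \emph{SPR embedding} is one whose range does SPR. We use ordinal arithmetic, so $\alpha\cdot2=\alpha+\alpha$.

\subsection{Almost disjoint pairs}
A subspace \emph{contains almost disjoint pairs} if the infimum of $\||x|\wedge|y|\|$ over its unit vectors $x,y$ is zero. Such a subspace fails SPR, by \cite[Theorem 3.4]{FOPT} in the real case and \cite[Proposition 2.5]{CGH} in the complex case. We recall the argument.

\begin{lemma}\label{pairs}
If $E$ does $C$-SPR, then $\||x|\wedge|y|\|\geq1/(3C)$ for all unit vectors $x,y\in E$.
\end{lemma}

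\begin{proof}
Put $\vp=\||x|\wedge|y|\|$, so that $\||x+y|-|x-y|\|\leq2\vp$. Let $|\lambda|=1$, and suppose that $|1-\lambda|\geq|1+\lambda|$; the other case is symmetric. Then $|1-\lambda|\geq\sqrt2$, and
\[
 |(x+y)-\lambda(x-y)|=|(1-\lambda)x+(1+\lambda)y|\geq\sqrt2\,(|x|-|x|\wedge|y|).
\]
Thus \eqref{spr} gives $\sqrt2(1-\vp)\leq2C\vp$.
\end{proof}

\subsection{Scattered compact spaces}
We use the following classical facts; see \cite{Se} and \cite[Section 2]{Ro}.
\begin{enumerate}[(T1)]
\item $(K^{(\alpha)})^{(\beta)}=K^{(\alpha+\beta)}$. If $A\subseteq K$ then $A^{(\alpha)}\subseteq A\cap K^{(\alpha)}$, with equality when $A$ is open.
\item If $\varphi:K\to L$ is a continuous surjection of compact spaces, then $L^{(\alpha)}\subseteq\varphi(K^{(\alpha)})$.
\item A scattered compact space is zero-dimensional, and it is countable if it is metrizable. A compact space which is not scattered maps continuously onto $[0,1]$.
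\item (Mazurkiewicz--Sierpi\'nski) A countable compact space $L$ with $|L^{(\alpha)}|=n\in\N$ is homeomorphic to $[1,\omega^\alpha n]$. It is homeomorphic to a subset of $[0,1]$, and each of its nonempty closed subsets is a retract.
\end{enumerate}
They have two consequences which we need repeatedly.
\begin{enumerate}[(T1),start=5]
\item If $1\leq\gamma<\omega_1$ and $M$ is countable and locally compact with $M^{(\gamma)}=\emptyset$, then $C_0(M)$ is lattice isometric to a sublattice of $C_0[1,\omega^\gamma)$.
\item If $K$ is a nonempty scattered compact space, then every separable $E\subseteq C(K)$ is isometric to a subspace of $C[1,\omega^\alpha n]$, for some $\alpha<\omega_1$ and $n\in\N$ with $|K^{(\alpha)}|\geq n$.
\end{enumerate}
For (T5), the $\gamma$-th derivative of the one-point compactification of $M\sqcup[1,\omega^\gamma)$ consists of the point at infinity, so (T4) applies. For (T6), let $L$ be the image of $K$ in the weak$^*$ dual ball of $E$ under evaluation. Then $L$ is metrizable, $E$ is isometric to a subspace of $C(L)$, and we apply (T2)--(T4).

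The next lemma is contained in \cite[Section 3]{GH} and in the proof of \cite[Proposition 6.2]{FOPT}. We include a short proof.

\begin{lemma}\label{transfer}
Let $K$ be compact. Suppose either that $L=[1,\omega^\alpha n]$ with $\alpha<\omega_1$ and $|K^{(\alpha)}|\geq n$, or that $L=\Delta$ and $K$ is not scattered. Then there is an isometric embedding $U:C(L)\to C(K)$ which takes $C$-SPR subspaces to $C$-SPR subspaces.
\end{lemma}

\begin{proof}
It suffices to find a contraction $U$ such that for each $t\in L$ there is $s\in K$ with $Uf(s)=f(t)$ for all $f$. If $K$ is not scattered, regard $L$ as a subset of $[0,1]$. Extend functions affinely across the gaps of $L$ and constantly beyond its endpoints, and compose with a continuous surjection $K\to[0,1]$.

If $K$ is scattered, we show that it maps continuously onto $L$. After splitting $K$ into $n$ clopen sets which meet $K^{(\alpha)}$, we may assume $n=1$. We use induction on $\alpha$, the case $\alpha=0$ being trivial. Fix $p\in K^{(\alpha)}$ and a nondecreasing sequence $\alpha_k<\alpha$ with $\sup_k(\alpha_k+1)=\alpha$. Since $p$ is an accumulation point of each $K^{(\alpha_k)}$, we can recursively choose disjoint clopen sets $V_k\not\ni p$ with $V_k\cap K^{(\alpha_k)}\neq\emptyset$. Map $V_k$ onto $[1,\omega^{\alpha_k}]$, and send the rest of $K$ to infinity. This is a continuous map onto the one-point compactification of $\bigsqcup_k[1,\omega^{\alpha_k}]$, which is homeomorphic to $[1,\omega^\alpha]$.
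\end{proof}

We also need a quantitative form of the decomposition of Bessaga and Pe\l czy\'nski \cite{BP}.

\begin{lemma}\label{fold}
Let $1\leq\gamma<\omega_1$ and $k\in\N$, and let $L$ be countable and compact with $L^{(\gamma\cdot k)}=\emptyset$. There is a linear map $J:C(L)\to C_0[1,\omega^\gamma)$ with $\|f\|/(2k)\leq\|Jf\|\leq\|f\|$.
\end{lemma}

\begin{proof}
Put $F_i=L^{(\gamma\cdot i)}$, and let $M$ be the topological sum of the sets $F_i\setminus F_{i+1}$, $0\leq i<k$. By (T1), $M^{(\gamma)}=\emptyset$. Let $r_i:F_i\to F_{i+1}$ be a retraction, and read $f\circ r_i$ as $0$ if $F_{i+1}=\emptyset$. Define $Jf=\frac12(f-f\circ r_i)$ on $F_i\setminus F_{i+1}$. Then $J$ is a contraction into $C_0(M)$, and $\|f|_{F_i}\|\leq2\|Jf\|+\|f|_{F_{i+1}}\|$. Sum over $i$ and apply (T5).
\end{proof}

\subsection{The index $h(E)$}

\begin{proposition}\label{index}
Let $E$ be a separable infinite dimensional Banach space, and $h=h(E)$.
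\begin{enumerate}[(i)]
\item If $h<\infty$, then $h=\omega^\beta$ for some $\beta\geq0$, and $E$ embeds into $C_0[1,\omega^h)$.
\item For compact $K$, $E$ embeds into $C(K)$ if and only if $K^{(h)}\neq\emptyset$.
\item If $\omega^\beta\leq\alpha<\omega^{\beta+1}<\omega_1$ and $n\in\N$, then $h(C[1,\omega^\alpha n])=\omega^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $h\geq1$, there are $\beta$ and $k\in\N$ with $\omega^\beta\leq h<\omega^\beta\cdot k$. Apply Lemma \ref{fold} with $\gamma=\omega^\beta$, and use the minimality of $h$.

(ii) Sufficiency follows from Lemma \ref{transfer}, since every separable space embeds isometrically into $C(\Delta)$. Suppose that $E\subseteq C(K)$ and $K^{(h)}=\emptyset$. Then $K$ is scattered, and by (T6) $E$ embeds into some $C[1,\omega^\alpha n]$ with $1\leq\alpha<h$ countable. By Lemma \ref{fold} it embeds into $C[1,\omega^\alpha]$, a contradiction.

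(iii) Lemma \ref{fold} gives the upper bound. The lower bound is the classical theorem that $C[1,\omega^{\omega^\beta}]$ does not embed into $C[1,\omega^\gamma]$ when $\gamma<\omega^\beta$; see \cite{BP} and \cite[Section 2]{Ro}.
\end{proof}

\section{Separable SPR subspaces of $C(K)$}\label{classification}

\begin{theorem}\label{main}
Let $K$ be a compact Hausdorff space and $E$ a separable infinite dimensional Banach space. Then $C(K)$ has an SPR subspace isomorphic to $E$ if and only if $K^{(h(E)\cdot2)}\neq\emptyset$.
\end{theorem}

Necessity rests on a simple observation: in an SPR subspace, the set where any one unit vector is large norms the whole subspace. This lets us use Proposition \ref{index}(ii) twice.

\begin{proposition}\label{double}
Let $E$ and $K$ be as in Theorem \ref{main}. Suppose that $T:E\to C(K)$ is a bounded operator, $\delta>0$, and $\||Tx|\wedge|Ty|\|\geq\delta$ for all unit vectors $x,y\in E$. Then $K^{(h(E)\cdot2)}\neq\emptyset$.
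\end{proposition}

\begin{proof}
Write $h=h(E)$. Fix a unit vector $x\in E$, and consider the compact set
\[
 A_x=\{t\in K:|Tx(t)|\geq\delta\}.
\]
For every unit vector $y$ there is $t\in A_x$ with $|Ty(t)|\geq\delta$. Hence $y\mapsto Ty|_{A_x}$ embeds $E$ into $C(A_x)$, and so $A_x^{(h)}\neq\emptyset$ by Proposition \ref{index}(ii). By (T1), $A_x$ meets $K^{(h)}$.

Since $x$ was arbitrary, we have shown that $\|Tx|_{K^{(h)}}\|\geq\delta\|x\|$ for all $x\in E$. Thus $E$ embeds into $C(K^{(h)})$. A second application of Proposition \ref{index}(ii) gives $K^{(h\cdot2)}=(K^{(h)})^{(h)}\neq\emptyset$.
\end{proof}

For sufficiency we record the averages of a function over pairs of points, as is done in \cite{FOPT,GH,GHT}. Let $\Lambda=\{\pm1\}$ in the real case and $\Lambda=\{\pm1,\pm i\}$ in the complex case.

\begin{lemma}\label{polar}
For every compact $L$, the formula
\[
 Pf(s,t,\lambda)=\tfrac12\big(f(s)+\lambda f(t)\big)
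\]
defines an isometric $9$-SPR embedding $P:C(L)\to C(L\times L\times\Lambda)$.
\end{lemma}

\begin{proof}
The map $P$ is a contraction and $Pf(t,t,1)=f(t)$, so it is an isometry. Let $\|g\|\leq\|f\|=1$ and $\vp=\||Pf|-|Pg|\|$. The polarization identity
\[
 f(s)\overline{f(t)}=\sum_{\lambda\in\Lambda}\lambda|Pf(s,t,\lambda)|^2
\]
gives $|f(s)\overline{f(t)}-g(s)\overline{g(t)}|\leq8\vp$ for all $s,t$. Choose $t$ with $|f(t)|=1$. After multiplying $f$ and $g$ by unimodular scalars, we have $f(t)=1$ and $g(t)\geq0$, and therefore $1-\vp\leq g(t)\leq1$. For every $s$,
\[
 |f(s)-g(s)|\leq|f(s)-g(s)g(t)|+\vp\leq9\vp.\qedhere
\]
\end{proof}

\begin{lemma}\label{square}
Let $\gamma=\omega^\beta\cdot k$, where $\beta<\omega_1$ and $k\in\N$. There is an isometric $9$-SPR embedding $S:C_0[1,\omega^\gamma)\to C_0[1,\omega^{\gamma\cdot2})$.
\end{lemma}

\begin{proof}
Put $L=[1,\omega^\gamma]$ and $p=\omega^\gamma$. For a point $s$ of a scattered space, let $\rk s$ be the order of the last derivative containing $s$. Each $s\in L$ has a neighborhood in which all other points have smaller rank, and the natural sum is strictly increasing in each variable. By induction, $\rk(s,t)\leq\rk s\oplus\rk t$ in $L\times L$. For $(s,t)\neq(p,p)$ this is less than $\gamma\oplus\gamma=\gamma\cdot2$. Hence
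\[
 M=\big((L\times L)\setminus\{(p,p)\}\big)\times\Lambda
\]
satisfies $M^{(\gamma\cdot2)}=\emptyset$. If $f(p)=0$ then $Pf\in C_0(M)$. Now use Lemma \ref{polar} and (T5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T:E\to C(K)$ be an SPR embedding, scaled so that $\|Tx\|\geq\|x\|$. By Lemma \ref{pairs}, $T$ satisfies the hypothesis of Proposition \ref{double}. This proves necessity.

Conversely, put $h=h(E)$ and suppose $K^{(h\cdot2)}\neq\emptyset$. If $h<\infty$, compose the embeddings
\[
 E\to C_0[1,\omega^h)\to C[1,\omega^{h\cdot2}]\to C(K)
\]
given by Proposition \ref{index}(i), Lemma \ref{square} and Lemma \ref{transfer}. If $h=\infty$, then $K$ is not scattered. Since $\Delta\times\Delta\times\Lambda$ is homeomorphic to $\Delta$, Lemmas \ref{polar} and \ref{transfer} give an isometric $9$-SPR embedding of $C(\Delta)$, and hence of every separable space, into $C(K)$.
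\end{proof}

We can now answer \cite[Question 6.4]{FOPT}.

\begin{corollary}\label{answer}
Let $\omega^\beta\leq\alpha<\omega^{\beta+1}<\omega_1$. Then $C(K)$ has an SPR subspace isomorphic to $C[1,\omega^\alpha]$ if and only if $K^{(\omega^\beta\cdot2)}\neq\emptyset$. Such a subspace exists for every $K$ with $K^{(\alpha)}$ infinite if and only if $\alpha$ is finite or $\alpha\geq\omega^\beta\cdot2$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} and Proposition \ref{index}(iii). The set $K^{(\alpha)}$ is infinite exactly when $K^{(\alpha+1)}\neq\emptyset$. As $K=[1,\omega^{\alpha+1}]$ shows, this forces $K^{(\omega^\beta\cdot2)}\neq\emptyset$ if and only if $\alpha+1\geq\omega^\beta\cdot2$. For $\beta=0$ the inequality always holds. For $\beta>0$ it is equivalent to $\alpha\geq\omega^\beta\cdot2$, since the right side is a limit ordinal.
\end{proof}

For example, $C[1,\omega^\omega]$ has no SPR embedding into $C[1,\omega^{\omega+n}]$ for any $n\in\N$, although all these spaces are isomorphic.

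\section{Isometric SPR embeddings}\label{isom}

\begin{theorem}\label{isometric}
Let $L=[1,\omega^\alpha n]$, where $1\leq\alpha<\omega_1$ and $n\in\N$, and let $\gamma=\omega^\beta$ satisfy $\gamma\leq\alpha<\gamma\cdot\omega$. For compact $K$, there is an isometric SPR embedding of $C(L)$ into $C(K)$ if and only if
\begin{equation}\label{cases}
 \begin{cases}
 K^{(\gamma\cdot2)}\neq\emptyset&\text{when }\alpha<\gamma\cdot2,\\
 |K^{(\alpha)}|\geq n+1&\text{when }\alpha=\gamma\cdot2,\\
 |K^{(\alpha)}|\geq n&\text{when }\alpha>\gamma\cdot2.
 \end{cases}
\end{equation}
In this case the embedding can be chosen to be $90$-SPR.
\end{theorem}

We use Holszty\'nski's theorem \cite{Ho}, which holds over both fields: if $T:C(L)\to C(K)$ is an isometric embedding, then there are a closed set $K_0\subseteq K$ and a continuous surjection $\varphi:K_0\to L$ such that $|Tf|=|f\circ\varphi|$ on $K_0$ for all $f$.

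\begin{proof}
Assume \eqref{cases}. If $\alpha\leq\gamma\cdot2$, let $k=1$. Otherwise, let $k$ be the largest integer with $\gamma\cdot2k<\alpha$. Put $\eta=\gamma\cdot k$. In both cases $\alpha\leq\gamma\cdot(2k+2)\leq\eta\cdot4$, so $L^{(\eta\cdot5)}=\emptyset$. Lemmas \ref{fold} and \ref{square} give an operator $R=SJ:C(L)\to C[1,\omega^{\eta\cdot2}]$ whose range does $9$-SPR, with $\|f\|/10\leq\|Rf\|\leq\|f\|$. Therefore
\[
 Tf=(f,Rf)\in C\big(L\sqcup[1,\omega^{\eta\cdot2}]\big)
\]
defines an isometry, and
\[
 \inf_{|\lambda|=1}\|f-\lambda g\|\leq10\inf_{|\lambda|=1}\|Rf-\lambda Rg\|\leq90\big\||Tf|-|Tg|\big\|.
\]
By (T4), in the three cases of \eqref{cases} the space $L\sqcup[1,\omega^{\eta\cdot2}]$ is homeomorphic to $[1,\omega^{\gamma\cdot2}]$, $[1,\omega^\alpha(n+1)]$ and $[1,\omega^\alpha n]$, respectively. Lemma \ref{transfer} completes the construction.

Conversely, let $T:C(L)\to C(K)$ be an isometric SPR embedding, and take $K_0$ and $\varphi$ as above. By (T2), $L^{(\alpha)}\subseteq\varphi(K_0^{(\alpha)})$, so $|K^{(\alpha)}|\geq n$. By Theorem \ref{main}, $K^{(\gamma\cdot2)}\neq\emptyset$. It remains to exclude the possibility that $\alpha=\gamma\cdot2$ and $|K^{(\alpha)}|=n$.

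In that case, counting points gives $K^{(\alpha)}=K_0^{(\alpha)}$ and $\varphi(K^{(\alpha)})=L^{(\alpha)}$. The clopen set $V=[1,\omega^\gamma]$ misses $L^{(\alpha)}$. So, if $u$ is the indicator function of $L\setminus V$, then $|Tu|=1$ on $K^{(\alpha)}$. Let $\delta>0$ be the lower bound given by Lemma \ref{pairs} for the range of $T$, and put
\[
 A=\{t\in K:|Tu(t)|\leq1-\delta\}.
\]
This compact set misses $K^{(\alpha)}$, so $A^{(\gamma\cdot2)}=\emptyset$.

Regard $C(V)$ as a subspace of $C(L)$ by extending functions by zero. If $f\in C(V)$ has norm one, then $\|u+\lambda f\|=1$ whenever $|\lambda|=1$. Hence $|Tu|+|Tf|\leq1$ on $K$, and so $\{|Tf|\geq\delta\}\subseteq A$. It follows that the operator $f\mapsto Tf|_A$ on $C(V)$ satisfies the hypothesis of Proposition \ref{double}. Since $h(C(V))=\gamma$, we get $A^{(\gamma\cdot2)}\neq\emptyset$, a contradiction.
\end{proof}

For an arbitrary separable space, the same argument locates the isometric threshold to within one point.

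\begin{corollary}\label{generaliso}
Let $E$ be infinite dimensional and isometric to a closed subspace of some $C[1,\omega^\alpha n]$ with $\alpha<\omega_1$. Choose $\alpha$, and then $n$, as small as possible, and put $\gamma=h(E)$. Then \eqref{cases} implies that $E$ has an isometric SPR embedding into $C(K)$. The converse holds if $\alpha\neq\gamma\cdot2$. If $\alpha=\gamma\cdot2$, then $|K^{(\alpha)}|\geq n$ is necessary.
\end{corollary}

\begin{proof}
For sufficiency, use $x\mapsto(x,Rx)$ as above, where $R:E\to C[1,\omega^{\gamma\cdot2}]$ is an SPR embedding of norm at most one. Necessity follows from Theorem \ref{main}, together with (T6) when $K$ is scattered.
\end{proof}

The remaining separable infinite dimensional spaces have an isometric SPR embedding into $C(K)$ exactly when $K$ is not scattered, by (T6) and the end of the proof of Theorem \ref{main}.

\section{SPR on ordinal intervals}\label{ord}

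\begin{theorem}\label{ordinal}
Let $\xi$ be any ordinal. Every SPR subspace of $C[0,\xi]$ is separable. Consequently, an infinite dimensional Banach space $E$ is isomorphic to an SPR subspace of $C[0,\xi]$ if and only if $E$ is separable, $h(E)<\infty$ and $\xi\geq\omega^{h(E)\cdot2}$.
\end{theorem}

The proof uses a piercing theorem which goes back to Gy\'arf\'as and Lehel. In the form proved by Alon \cite{Al}, it says the following. If finitely many subsets of $\mathbb R$ intersect pairwise, and each is a union of at most $d$ closed intervals, then some set of at most $2d^2$ points meets all of them. The piercing points can be moved to endpoints of the intervals. So only the order of the endpoints matters, and the statement holds in every linearly ordered set.

\begin{proof}
Let $E\subseteq C[0,\xi]$ do SPR, and let $\delta>0$ be the bound from Lemma \ref{pairs}. For each unit vector $x\in E$, compactness gives a finite union $I_x$ of closed intervals with
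\[
 \{|x|\geq\delta\}\subseteq I_x\subseteq\{|x|\geq\delta/2\}.
\]
The sets $I_x$ intersect pairwise. Fix $d\in\N$, and consider those $x$ for which $I_x$ is a union of at most $d$ closed intervals. By the piercing theorem, the corresponding closed sets
\[
 \big\{(t_j)\in[0,\xi]^{2d^2}: t_j\in I_x\text{ for some }j\big\}
\]
have the finite intersection property. Hence one finite set $D_d$ meets all these $I_x$. Let $D$ be the closure of $\bigcup_dD_d$. The closure of a countable set of ordinals is countable, so $C(D)$ is separable. Since $\|x|_D\|\geq\frac\delta2\|x\|$ on $E$, the space $E$ is separable as well. The second claim now follows from Theorem \ref{main}.
\end{proof}

\begin{remark}\label{nonsep}
Thus $C[1,\omega^\alpha]$ with $\alpha$ uncountable has no SPR embedding into any $C[0,\xi]$. It also follows that no choice of index extends Theorem \ref{main} to nonseparable $E$. Indeed, let $A$ be the one-point compactification of an uncountable discrete set $\Gamma$. By Lemma \ref{polar}, $c_0(\Gamma)$ has an SPR embedding into $C(K)$ for $K=A\times A\times\Lambda$, and $K'''=\emptyset$. It has none over ordinal intervals, whose heights are arbitrarily large.
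\end{remark}

\section{Dispersed subspaces without SPR subspaces}\label{disp}

\subsection{A lattice with no infinite dimensional SPR subspace}
The following example answers both parts of \cite[Question 5.2]{FOPT}. It is an AM-space, so \cite[Theorem 5.3]{Bi} does not extend from $C(K)$ to its closed sublattices.

\begin{theorem}\label{AM}
There is a Banach lattice $X$ which has a dispersed subspace isometric to $c_0$, but no infinite dimensional SPR subspace.
\end{theorem}

\begin{proof}
Let $X$ consist of the arrays $x=(x_{n,m})_{n,m\in\N}$ for which all limits $\ell_n(x)=\lim_mx_{n,m}$ exist and
\[
 p_n(x):=\max\Big\{|\ell_n(x)|,\ 2^{-n}\sup_m|x_{n,m}|\Big\}\longrightarrow0.
\]
With the entrywise modulus and the norm $\sup_np_n$, this is a Banach lattice. It is a $c_0$-sum of renormed copies of $c$, and each $\ell_n$ is a lattice homomorphism.

Let $Y\subseteq X$ be infinite dimensional, let $\vp>0$, and choose $N$ with $2^{-N}<\vp$. Take a unit vector $x\in Y$ with $\ell_n(x)=0$ for $n\leq N$. Then $2^{-n}|\ell_n(x)|<\vp$ for all $n$. Since also $p_n(x)\to0$, the sets
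\[
 F=\{(n,m):2^{-n}|x_{n,m}|\geq\vp\},\qquad F'=\{n:|\ell_n(x)|\geq\vp\}
\]
are finite. Take a unit vector $y\in Y$ which vanishes on $F$ and has $\ell_n(y)=0$ for $n\in F'$. Then $\||x|\wedge|y|\|\leq\vp$. By Lemma \ref{pairs}, $Y$ fails SPR.

Define $T:c_0\to X$ by $(Tz)_{n,m}=z_n+z_m$. As $\ell_n(Tz)=z_n$, this is an isometry. Suppose that $z^k\in c_0$ are unit vectors, $(d^k)$ is disjoint in $X$, and $\|Tz^k-d^k\|\to0$. For each $m$, at most one $d^k$ has $\ell_m(d^k)\neq0$. Hence $z^k\to0$ coordinatewise. Fix $j$ with $\|Tz^j-d^j\|<1$, and $n$ with $|z^j_n|=1$. Then $\ell_n(d^j)\neq0$, so there is $M$ such that $d^j_{n,m}\neq0$ for all $m>M$. For $k\neq j$ and $m>M$ we get $d^k_{n,m}=0$, and therefore
\[
 \sup_{m>M}|z^k_n+z^k_m|\leq2^n\|Tz^k-d^k\|\longrightarrow0.
\]
With coordinatewise convergence, this gives $\|z^k\|\to0$, which is absurd. So $T(c_0)$ is dispersed.
\end{proof}

\subsection{A reflexive space without almost disjoint triples}
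The last example uses the fact that dispersedness involves no uniform constant. One might hope that \cite[Theorem 5.1]{FOPT} extends to all lattices under a uniform hypothesis. The strongest such hypothesis considered in \cite{Bi}, short of SPR itself, is that the subspace be \emph{$3$-dispersed}, that is, contain no almost disjoint triples. This is not enough, which settles \cite[Question 3.5(i)]{Bi}.

\begin{theorem}\label{triples}
There is an infinite dimensional reflexive subspace $Z\subseteq C(\Delta)$ with an unconditional basis such that:
\begin{enumerate}[(i)]
\item among any three unit vectors of $Z$ there are two, $x$ and $y$, with $\||x|\wedge|y|\|\geq1/160$;
\item every infinite dimensional subspace of $Z$ contains almost disjoint pairs, and hence fails SPR.
\end{enumerate}
\end{theorem}

We use the method of saturation under constraints, due to Odell and Schlumprecht \cite{OS}. The averages of fast growing size, and the dichotomy in Lemma \ref{good}, follow its development by Argyros, Beanland and Motakis \cite{ABM}. Lemma \ref{basic} is a version of the usual estimate for rapidly increasing sequences. What we add is a system of labels, which prevents one functional from using two given weights effectively.

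\subsubsection*{The space}
Put $n_1=100$, $n_{j+1}=n_j^2$ and $\theta_j=n_j^{-1/2}\leq1/10$. For $q\in\N$, call $2q$ and $2q+1$ \emph{partners}; the integer $1$ has no partner. A subset of $\N$ is \emph{free} if it contains no two partners. For nonzero $f,g\in c_{00}$, we write $f<g$ if $\max\supp f<\min\supp g$. In the rest of this subsection's proofs, $|x|$ is the coordinatewise modulus of a sequence, and $f(x)=\sum_if_ix_i$.

We recursively define a class $\G$ and a class of \emph{averages}. Their members are nonzero nonnegative elements of $c_{00}$. Each member is considered together with its construction, and has a free set $W$ of \emph{labels}.
\begin{enumerate}[(G1)]
\item Each coordinate functional $e_i^*$ is in $\G$, with $W(e_i^*)=\emptyset$.
\item Let $f_1<\dots<f_r$ be in $\G$, with $1\leq r\leq m$. Then $a=\frac1m\sum_kf_k$ is an average of \emph{size} $s(a)=m$, provided that
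\[
 W(a):=\Big(\bigcup_kW(f_k)\Big)\setminus[1,m]\quad\text{is free.}
\]
\item Let $a_1<\dots<a_d$ be averages, with $1\leq d\leq n_j$, $j\leq\min\supp a_1$ and $s(a_{l+1})>\max\supp a_l$ for $l<d$. Then $f=\theta_j\sum_la_l$ is an element of $\G$ of \emph{weight} $j$, provided that
\[
 W(f):=\{j\}\cup\bigcup_lW(a_l)\quad\text{is free.}
\]
\end{enumerate}
By induction, all coordinates lie in $[0,1]$, and no label exceeds the maximum of the support. Also, a nonzero restriction of a member to a subset of $\N$ is a member of the same class, with the same weight or size and with no new labels.

In particular, $W(a)\subseteq(s(a),\max\supp a]$ for every average $a$. So the growth condition in (G3) implies that labels of different $a_l$ differ by at least $2$. It also implies that
\begin{equation}\label{auto}
 \text{the freeness condition in (G3) is automatic when }s(a_1)>j,
\end{equation}
because all labels of the $a_l$ are then at least $j+2$.

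Let $Z$ be the completion of $c_{00}$ under $\|x\|=\sup_{f\in\G}f(|x|)$. The unit vectors form a normalized $1$-unconditional basis, and $a(|x|)\leq\|x\|$ for every average $a$. Thus deleting one average from an element $f$ as in (G3) lowers $f(|x|)$ by at most $\|x\|/10$.

Let $\Phi=\{\phi\in c_{00}:|\phi|\in\G\}$, and let $K$ be its weak$^*$ closure in $Z^*$. Evaluation embeds $Z$ isometrically into $C(K)$. Since $K$ is a continuous image of $\Delta$, $C(K)$ is lattice isometric to a sublattice of $C(\Delta)$. In this copy of $Z$, the norm of the infimum of the moduli of $x$ and $y$ equals
\[
 D(x,y):=\sup_{\phi\in\Phi}\min\{|\phi(x)|,|\phi(y)|\}.
\]

\begin{proof}[Proof of Theorem \ref{triples}(i)]
For each of the three vectors choose an element of $\G$ whose value on its modulus exceeds $0.9$. Three weights cannot be pairwise partners. So there are two of the vectors, $x$ and $y$, and $f,g\in\G$ with $f(|x|),g(|y|)>0.9$, such that $f$ and $g$ do not have partner weights. We may assume that $\min\{|x_i|,|y_i|\}<0.1$ for every $i$, as otherwise $D(x,y)\geq0.1$.

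Let $r$ be the least integer with $\sum_{i\leq r}f_i|x_i|\geq0.45$. Define $t$ in the same way for $g$ and $y$, and assume by symmetry that $r\leq t$. Then $\sum_{i\geq r}g_i|y_i|\geq0.45$. Restrict $f$ to $[1,r]$ and $g$ to $[r,\infty)$, and remove the coordinate $r$ from one of them at a cost of at most $0.1$. We now have $f<g$ and $f(|x|),g(|y|)\geq0.35$.

If $g$ has a weight, delete its first average. Every remaining label of $g$, other than its weight, is at least $\max\supp f+2$, and so is not the partner of a label of $f$. If the partner of the weight of $g$ is a label of $f$, then it is a label of exactly one average of $f$, and it is not the weight of $f$. Delete that average. After these deletions $f(|x|),g(|y|)\geq1/4$, and $W(f)\cup W(g)$ is free. By (G2) and (G3), $\theta_1(f+g)/2\in\G$.

Choose $\phi,\psi\in\Phi$ with $|\phi|=f$, $|\psi|=g$, $\phi(x)\geq1/4$ and $\psi(y)\geq1/4$. If $|\phi(y)|\geq1/8$ or $|\psi(x)|\geq1/8$, then $D(x,y)\geq1/8$. Otherwise $(\phi+\psi)/20\in\Phi$ shows that $D(x,y)\geq1/160$.
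\end{proof}

\subsubsection*{Upper estimates}
Let $v_1<\dots<v_n$ have norm at most one, let $x=\sum_iv_i$, and let $a=\frac1m\sum_kf_k$ be an average. Let $t_k$ be the number of $i$ for which $\supp f_k$ meets $\supp v_i$. Since both families are successive,
\begin{equation}\label{count}
 \sum_kt_k\leq n+m,\qquad\text{and hence}\qquad a(|x|)\leq1+\frac nm.
\end{equation}
For nonzero $v\in c_{00}$, put
\[
 \rho(v)=\sup\{a(|v|):a\text{ is an average and }s(a)\geq\min\supp v\}.
\]
A block sequence $(v_i)$ in the unit ball is \emph{flat} if $\rho(v_i)\to0$. It is \emph{rapid} if there are integers $0=J_1<J_2<\cdots$ such that, for $i\geq2$,
\[
 \theta_{J_i}\|v_1+\dots+v_{i-1}\|_{\ell_1}\leq1\qquad\text{and}\qquad n_{J_i}\rho(v_i)\leq2^{-i}.
\]
Rapid sequences are flat. Every flat sequence has a rapid subsequence, obtained by choosing $J_i$ and $v_i$ alternately.

\begin{lemma}\label{basic}
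Let $(v_i)$ be rapid, and let $x=\sum_{i\in F}v_i$, where $n=|F|\leq\min\supp x$. Suppose that $a(|v_i|)\leq\vp$ for all $i\in F$ and all averages $a$ with $s(a)>\min\supp x$. If $f=\theta_j\sum_la_l\in\G$ has weight $j$, then for some $l_0$,
\begin{equation}\label{basiceq}
 f(|x|)\leq\tfrac1{10}a_{l_0}(|x|)+3+\theta_j\min\{\vp n,2n_j\}.
\end{equation}
Consequently $\|x\|\leq5\sqrt n$, and $\|x\|\leq4$ if $\vp n\leq1$.
\end{lemma}

\begin{proof}
We may assume $f(|x|)>0$. Let $l_0$ be the first index with $\max\supp a_{l_0}\geq\min\supp x$, and put $g=\theta_j\sum_{l>l_0}a_l$. Then $f(|x|)=\theta_ja_{l_0}(|x|)+g(|x|)$, and all averages in $g$ have size greater than $\min\supp x\geq n$.

Let $i_0$ be the largest index with $J_{i_0}<j$. The coordinates of $g$ are at most $\theta_j$, so $\sum_{i<i_0}g(|v_i|)\leq1$. Also $g(|v_{i_0}|)\leq f(|v_{i_0}|)\leq1$. Now let $i\in F$ with $i>i_0$, so that $j\leq J_i$. If $g(|v_i|)>0$, let $a_{l(i)}$ be the first average in $g$ whose support meets $\supp v_i$. The later averages have size greater than $\min\supp v_i$, so together they contribute at most $n_j\rho(v_i)\leq2^{-i}$ to $g(|v_i|)$. Therefore
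\[
 g(|x|)\leq3+\theta_j\sum_ia_{l(i)}(|v_i|).
\]
The last sum is at most $\vp n$. By \eqref{count}, it is also at most $\sum_{l>l_0}a_l(|x|)\leq2n_j$. This proves \eqref{basiceq}.

We can always take $\vp=1$, and $\theta_j\min\{n,2n_j\}\leq\sqrt{2n}$. As $e_i^*(|x|)\leq1$, taking the supremum over $\G$ gives $\frac9{10}\|x\|\leq3+\sqrt{2n}$, so $\|x\|\leq5\sqrt n$. If $\vp n\leq1$, it gives $\frac9{10}\|x\|\leq3.1$.
\end{proof}

The next lemma explains the role of the labels. Without the label $p$, a functional is $o(\sqrt{n_p})$ on sums of length $n_p$.

\begin{lemma}\label{miss}
Let $(v_i)$ be rapid and $p\geq2$. Let $x$ be a sum of $n=n_p$ distinct terms of the sequence, with $n\leq\min\supp x$. If $f\in\G$ and $p\notin W(f)$, then
\[
 f(|x|)\leq B:=6n^{1/4}+5\sqrt{n/p}.
\]
\end{lemma}

\begin{proof}
We use induction on the construction of $f$. The claim is clear for $e_i^*$. Otherwise $f$ has a weight $j\neq p$. If $j<p$ then $2\theta_jn_j\leq2n^{1/4}$, and if $j>p$ then $\theta_jn\leq1$. So \eqref{basiceq}, with $\vp=1$, gives
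\[
 f(|x|)\leq\tfrac1{10}a(|x|)+3+2n^{1/4}
\]
for one of the averages $a=\frac1m\sum_kf_k$ of $f$. Since $3+2n^{1/4}\leq\frac9{10}B$, it suffices to show that $a(|x|)\leq B$.

If $m<p$, then $p\notin W(a)$ implies that $p\notin W(f_k)$ for all $k$, and the induction hypothesis applies. If $m\geq p$, let $t_k$ be as in \eqref{count}. Lemma \ref{basic}, applied to the sum of the $t_k$ terms which $f_k$ meets, gives $f_k(|x|)\leq5\sqrt{t_k}$. By the Cauchy--Schwarz inequality,
\[
 a(|x|)\leq\frac5m\sqrt{m(n+m)}\leq5+5\sqrt{n/p}\leq B.\qedhere
\]
\end{proof}

\subsubsection*{Lower estimates}

\begin{lemma}\label{good}
Let $Y$ be the span of a block sequence in $Z$. There are a flat sequence $(u_i)$ in $Y$, a constant $c>0$ and averages $b_i$ such that
\[
 \supp b_i\subseteq\supp u_i,\qquad s(b_i)\to\infty,\qquad b_i(|u_i|)\geq c.
\]
\end{lemma}

\begin{proof}
We first find a normalized flat sequence in $Y$. Let $(w_i)$ be a normalized block sequence in $Y$. If $\liminf_i\rho(w_i)=0$, pass to a subsequence. Otherwise there is $c'>0$ such that, for all large $i$, some average $a_i$ supported in $\supp w_i$ has $s(a_i)\geq\min\supp w_i$ and $a_i(|w_i|)\geq c'$. Let $w$ be a sum of $n_p$ of these $w_i$, with $\min\supp w>n_p$. By \eqref{auto}, the corresponding functional $\theta_p\sum_ia_i$ is in $\G$, so $\|w\|\geq c'\sqrt{n_p}$. By \eqref{count}, $\rho(w)\leq2$. Successive vectors $w/\|w\|$, with $p\to\infty$, form a flat sequence.

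Thus $Y$ contains a normalized rapid sequence $(v_i)$. Consider the nonincreasing sequence
\[
 \vp_N=\sup\{a(|v_i|):i\geq N,\ a\text{ is an average},\ s(a)\geq N\}.
\]
If $\lim_N\vp_N>0$, a subsequence of $(v_i)$ has the required properties. Suppose then that $\vp_N\to0$.

Choose $f_i\in\G$ supported in $\supp v_i$ with $f_i(|v_i|)>0.9$. If $f_i$ has a weight, delete its first average. Then $f_i(|v_i|)\geq0.8$, and all labels of $f_i$ other than its weight exceed $\min\supp v_i$. Pass to an infinite set $I$ of indices along which the weights are absent, or constant, or tend to infinity. Each $W(f_i)$ is finite and free, and apart from a possible common weight its elements tend to infinity along $I$. After thinning $I$, we may therefore assume that $\bigcup_{i\in I}W(f_i)$ is free.

Given $M\in\N$, choose $N\geq M$ with $\vp_N\leq M^{-2}$, and a set $F\subseteq I\cap[N,\infty)$ with $|F|=M$. Put
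\[
 u=\frac14\sum_{i\in F}v_i,\qquad b=\frac1M\sum_{i\in F}f_i.
\]
Since $\min\supp u\geq N$, we have $\rho(u)\leq1/M$, and Lemma \ref{basic} gives $\|u\|\leq1$. Moreover, $b$ is an average of size $M$ with $b(|u|)\geq1/5$. Taking successive sets $F$ for $M=1,2,\dots$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triples}(ii) and of reflexivity]
First let $Y$ be the span of a block sequence, and take $u_i$, $b_i$ and $c$ from Lemma \ref{good}. Passing to a subsequence, we may assume that $s(b_{i+1})>\max\supp u_i$ and that $(u_i)$ is rapid. For $p\geq2$, let $x_p$ be the sum of $n_p$ consecutive $u_i$, taken so far out that $\min\supp x_p\geq n_p$ and the corresponding $b_i$ have size greater than $p$. By \eqref{auto}, $\theta_p\sum_ib_i\in\G$. Together with Lemma \ref{basic}, this gives
\begin{equation}\label{twosided}
 c\sqrt{n_p}\leq\|x_p\|\leq5\sqrt{n_p}.
\end{equation}
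Put $y_p=x_p/\|x_p\|$. If $f\in\G$ and $p\notin W(f)$, then by Lemma \ref{miss},
\[
 f(|y_p|)\leq\eta_p:=c^{-1}\big(6n_p^{-1/4}+5p^{-1/2}\big).
\]
Every $f\in\G$ lacks at least one of the labels $2q$ and $2q+1$. Hence
\[
 D(y_{2q},y_{2q+1})\leq\eta_{2q}\longrightarrow0,
\]
so $Y$ contains almost disjoint pairs.

Now let $Y$ be any infinite dimensional subspace of $Z$. A gliding hump argument gives a normalized block sequence $(w_i)$ with $\operatorname{dist}(w_i,Y)<2^{-i}$. Each unit vector in the span of $(w_i)_{i>N}$ is within $2^{-N}$ of $Y$. This span contains almost disjoint pairs for every $N$, and therefore so does $Y$.

Finally, suppose that $Z$ is not reflexive. By James' theorem on unconditional bases \cite[Section 1.c]{LT}, some block sequence is equivalent to the unit vector basis of $c_0$ or $\ell_1$. The same is then true of the semi-normalized block sequence $(u_i)$ which we found in its span. This contradicts \eqref{twosided} for large $p$.
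\end{proof}

\begin{corollary}
A real $\sigma$-order complete Banach lattice is order continuous if and only if each of its infinite dimensional dispersed subspaces contains an infinite dimensional SPR subspace.
\end{corollary}

\begin{proof}
One direction is \cite[Theorem 5.1]{FOPT}. A $\sigma$-order complete Banach lattice which is not order continuous contains a lattice copy of $\ell_\infty$ \cite[Section 2.4]{MN}, and hence of $C(\Delta)$. Lattice isomorphisms preserve both properties in Theorem \ref{triples} up to constants, and property (i) implies that the resulting copy of $Z$ is dispersed.
\end{proof}

\section{Open problems}\label{open}

Our results leave three cases undecided. The first is the borderline case of Corollary \ref{generaliso}. Theorem \ref{isometric} settles it only for the spaces $C(L)$.

\begin{question}
Let $E$, $\alpha$ and $n$ be as in Corollary \ref{generaliso}, with $\alpha=h(E)\cdot2$. Which isometric property of $E$ decides whether $n$ points in $K^{(\alpha)}$ suffice, or $n+1$ are needed?
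\end{question}

The second concerns nonseparable spaces. By Remark \ref{nonsep}, an answer must involve more than the height of $K$.

\begin{question}
For which compact $K$ does $C(K)$ have a nonseparable SPR subspace?
\end{question}

Lastly, we do not know whether the two examples of Section \ref{disp} can be combined.

\begin{question}
If a Banach lattice has an infinite dimensional subspace without almost disjoint triples, must the lattice have an infinite dimensional SPR subspace?
\end{question}

\end{document}
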